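# A sharp bound linking the two-gluon Pomeron to chiral symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landshoff–Nachtmann Pomeron and the quark gap equation are compared for an arbitrary non-negative gluon propagator. We prove that dynamical quark mass generation requires $\beta_0^2\langle k^2\rangle>8\pi^3/27$, where $\beta_0$ is the quark–Pomeron coupling and $\langle k^2\rangle$ is the mean squared transverse momentum of the exchanged gluons. The bound holds for the nonlinear equations of Natale and Rodrigues da Silva, including wave-function renormalization, and its constant is optimal for the ladder equation. We also obtain an exact criterion for symmetry breaking in the coupled equations, and a bound for the Ball–Chiu vertex. The incompatibility found numerically for four propagators therefore holds for every propagator that fits the same diffractive data and is perturbative above 3 GeV. Without an ultraviolet assumption the two phenomenologies are compatible.

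## 1. Introduction

Two-gluon exchange is the simplest QCD picture of the Pomeron [1]. Landshoff and Nachtmann (LN) [2] turned it into a model of soft diffraction by giving the gluon field a finite correlation length. With a dynamical gluon mass [3], the model is still used to fit LHC data [4,5].

The same propagator should drive dynamical chiral symmetry breaking (DCSB). Natale and Rodrigues da Silva [6] fitted four infrared finite propagators to diffractive data and inserted them in the quark Schwinger–Dyson equation (SDE). Their numerical solutions had no quark mass. This left open whether another functional form could succeed.

Other studies have also treated one interaction at a time. They located critical parameters [7], added a confining term [8], or obtained DCSB by dressing the vertex with ghost factors [9,10]. Ref. [10] also estimated $\beta_0$. Rigorous work on the gap equation goes back to Maskawa and Nakajima [11]. The closest result is that of A. Roberts [12] for the bare vertex. He gives a spectral criterion when the wave-function renormalization is prescribed, and sufficient conditions for solving the coupled equations. He notes that his method meets difficulties with the Ball–Chiu vertex. We know of no earlier threshold for DCSB expressed through the Pomeron and valid for all propagators.

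Here we derive such a threshold. Two ideas are borrowed. The reduction of a nonlinear gap equation to a linear criterion is known in BCS theory [13], and the exclusion of bound states by the sharp Sobolev inequality is due to Glaser, Martin, Grosse and Thirring [14]. The new steps are to identify the relevant norm with a moment of the Pomeron, to eliminate the unknown wave-function renormalization exactly, and to reduce the Ball–Chiu term to a bounded potential.

Section 2 bounds the moment from above using diffractive data. Section 3 bounds it from below using DCSB. Section 4 discusses what remains possible. All numbers are evaluations of closed expressions.

## 2. Diffractive constraints on a general propagator

Let $x=k^2$ be the Euclidean gluon momentum squared, and write
$$G(x)=g^2(x)D(x)=\frac{4\pi\alpha(x)}{x}\ge0 .$$
The quark–Pomeron coupling is [2,6]
$$\beta_0^2=\frac1{36\pi^2}\int d^2k\,G^2=\int d\mu ,\qquad d\mu=\frac{G^2\,dx}{36\pi}. \tag{1}$$
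The pion–proton cross section, with the normalization and radii of Ref. [6], is
$$\sigma_{\pi p}=48\int H\,d\mu,\qquad H=\frac{a_\pi x}{1+a_\pi x}\,\frac{a_p x}{1+a_p x}, \tag{2}$$
where $a_\pi=1.883$ GeV$^{-2}$ and $a_p=2.151$ GeV$^{-2}$. The data used there are $\beta_0^2=4$ GeV$^{-2}$ and $\sigma_{\pi p}=13.63$ mb. The latter gives $\int H\,d\mu<0.73$ GeV$^{-2}$.

The rescaling $\alpha(x)\to\alpha(x/Q^2)$ changes $\beta_0$ but cannot affect whether DCSB occurs. We therefore consider the scale-invariant moment
$$\mathcal P\equiv\beta_0^2\langle k^2\rangle=\int x\,d\mu=\frac{4\pi}{9}\|\alpha\|^2,\qquad \|\alpha\|^2=\int_0^\infty\alpha^2\,\frac{dx}{x}. \tag{3}$$
It will be compared with
$$\mathcal P_c=\frac{8\pi^3}{27}=9.187\ldots$$

We call $G$ *perturbative above* $k_0$ if
$$\alpha(x)\le\alpha_1(x)=\frac{4\pi/9}{\ln(x/\Lambda^2)}\qquad\text{for }x>k_0^2,$$
with $\Lambda\le0.3$ GeV. The region $x>k_0^2$ then contributes at most
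$$\frac{(4\pi/9)^3}{\ln(k_0^2/\Lambda^2)} \tag{4}$$
to $\mathcal P$. The contribution of $x<k_0^2$ can be bounded in three ways (in GeV units).

(a) It is at most $\beta_0^2k_0^2$.

(b) If $G$ is non-increasing, the mean of $x$ on this interval is at most $k_0^2/2$. The contribution is then at most $\beta_0^2k_0^2/2$.

(c) With $a=1.88$ we have $x/H\le F(x)\equiv x+2/a+1/(a^2x)$. The function $F$ is convex, and $F(0.06)<F(k_0^2)$ for $k_0\ge2.3$. Hence $x\le0.06+F(k_0^2)H(x)$ on the whole interval, and the contribution is at most $0.24+0.73F(k_0^2)$.

Adding Eq. (4) gives Table 1.

| Input | $k_0$ (GeV) | $\mathcal P<$ | $k_0$ (GeV) | $\mathcal P<$ |
|---|---|---|---|---|
| (a) $\beta_0$ | 1.4 | 8.73 | 1.0 | 5.14 |
| (b) $\beta_0$, $G$ non-increasing | 2.0 | 8.72 | 1.5 | 5.35 |
| (c) $\beta_0$ and $\sigma_{\pi p}$ | 3.0 | 8.21 | 2.3 | 5.59 |

*Table 1. Bounds for all propagators perturbative above $k_0$. Only row (c) depends on the normalization of Eq. (2).*

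**The propagators of Ref. [6].** Each is multiplied by a running coupling that is at most $4\pi\alpha_1$ above $k_0=1.2$ GeV. Two of them,
$$\frac{x}{x^2+m^4}\qquad\text{and}\qquad\frac1{m^2+0.4\,x\,(x/\Lambda^2)^{1/2}},$$
are below $1/x$ in that region, so their tails contribute less than $0.99$. The two of Cornwall type obey $D\le1/[bg^2x\ln(x/\Lambda^2)]$, with $b=27/48\pi^2$ and $g\ge1.5$. Their tails contribute at most
$$\frac{(4\pi/9)^3}{3(bg^2)^2(\ln16)^3}<2.6 .$$
When $\beta_0^2=4$, estimate (a) gives for all four
$$\mathcal P<5.76+2.6<8.4 . \tag{5}$$

**The LHC fits.** The fits of Ref. [5] have $\Lambda=284$ MeV, $m_g\ge239$ MeV and
$$\alpha\le\frac{(4\pi/9)\,x}{[x+m^2(x)]\ln\{[x+4m^2(x)]/\Lambda^2\}} .$$
Here $m^2/m_g^2$ is $\ell^{-1.084}$ or $\ell^{1.36}/(1+u)$, where $u=x/m_g^2$ and $\ell=1+\ln(1+u/4)/\ln(4m_g^2/\Lambda^2)$.

Since $\ln(4m_g^2/\Lambda^2)>1$, we have $1\le\ell^2\le1+u$. Thus $m^2\ge m_g^2/(1+u)$ in both cases, and
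$$x+4m^2\ge m_g^2\max(3,u),\qquad \frac{x}{x+m^2}\le\chi(u)\equiv\frac{u+u^2}{1+u+u^2}.$$
The elementary integral $\int_0^3\chi^2du/u$ is less than $1.06$. With $l=\ln(3m_g^2/\Lambda^2)>0.75$ we obtain
$$\mathcal P\le(4\pi/9)^3\left(\frac{1.06}{l^2}+\frac1l\right)<8.8 . \tag{6}$$

## 3. DCSB with a general propagator

We use $\int_q=\int d^4q/(2\pi)^4$, $k=p-q$, $y=p^2$ and $y'=q^2$. A prime on a function means its value at $q$. In scalar expressions $p$, $q$ and $k$ denote moduli.

Let $A$ be the wave-function renormalization and $M=B/A$ the mass function. The Landau gauge equations of Ref. [6], whose vertex is effectively $A(q^2)\gamma_\mu$, are
$$A=1+\frac4{3y}\int_q\frac{G\,T}{y'+M'^2},\qquad AM=4\int_q\frac{G\,M'}{y'+M'^2}. \tag{7}$$
Here
$$T=3\,p\cdot q-2h,\qquad h=\frac{p^2q^2-(p\cdot q)^2}{k^2}.$$
The first integral is defined by removing a cutoff on $k$. By the *ladder equation* we mean the second of Eqs. (7) with $A\equiv1$.

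A *symmetry-breaking solution* is a real $M$, not zero almost everywhere, such that
$$\int_p\frac{M^2}{p^2+M^2}<\infty. \tag{8}$$
This condition selects the chiral limit. It admits the dynamical tail $M\sim1/p^2$, up to logarithms, and excludes the logarithmic tail of a current mass. We assume nothing about the sign or monotonicity of $A$ or $M$.

Our lower bounds are trivial if $\mathcal P=\infty$, so we take $\mathcal P$ finite and put
$$\rho=(\mathcal P/\mathcal P_c)^{1/2}=\frac{\sqrt6}{2\pi}\|\alpha\| .$$

**The symmetric solution.** Let $\theta$ be the angle between $p$ and $k$, so that $h=y\sin^2\theta$. Write $x_>$ and $x_<$ for the larger and smaller of $x$ and $y$. The standard angular averages are
$$\Big\langle\frac1{y'}\Big\rangle=\frac1{x_>},\qquad \Big\langle\frac{\sin^2\theta}{y'}\Big\rangle=\frac3{4x_>}-\frac{x_<}{4x_>^2}. \tag{9}$$
Using $2p\cdot q=y+y'-x$, the solution with $M=0$ is
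$$A_0(y)=1+\frac1{3\pi}\int_0^\infty\frac{dx}{x}\,\alpha(x)\,\kappa(x/y),\qquad 
\kappa(r)=\begin{cases}\frac32r-r^2,&r\le1,\\ 1/(2r),&r\ge1.\end{cases} \tag{10}$$
The kernel is positive, with $\int\kappa\,dr/r=3/2$ and $\int\kappa^2dr/r=1/2$. The Cauchy–Schwarz inequality gives
$$1\le A_0\le1+\frac{\rho}{3\sqrt3}. \tag{11}$$

**The linear problem.** On $L^2(\mathbb R^4)$, with $(f,f)=\int_pf^2$, define
$$(Lf)(p)=4\int_q\frac{G\,f'}{pq},\qquad \lambda=\sup_f\frac{(f,Lf)}{(f,A_0f)}. \tag{12}$$
The condition $\lambda>1$ expresses linear instability of the symmetric solution.

Let $\phi$ and $V$ be the position-space transforms of $f/p$ and $G$. Then
$$\|f\|^2=\|\nabla\phi\|_2^2,\qquad (f,Lf)=4\int V|\phi|^2d^4r .$$
Plancherel's theorem gives
$$\|V\|_2^2=\frac1{16\pi^2}\int xG^2dx=\|\alpha\|^2 .$$
So the four-dimensional norm of the interaction is fixed by the two-dimensional Pomeron moment (3).

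The sharp Sobolev inequality in $\mathbb R^4$ [15] states that $\|\phi\|_4^2\le(\sqrt6/8\pi)\|\nabla\phi\|_2^2$. Together with $|(f,Lf)|\le4\|V\|_2\|\phi\|_4^2$ and Eq. (11), it yields
$$\lambda\le\|L\|\le\rho. \tag{13}$$

**The nonlinear problem.** Equation (13) does not yet exclude DCSB, because a nonzero mass could lower $A$ and so sustain itself. To rule this out, set
$$s=\frac{M}{\sqrt{y+M^2}},\qquad c=\frac{p}{\sqrt{y+M^2}},\qquad \tau=\frac{T}{3pq}.$$
By Eq. (8), $s\in L^2$. The vectors $p$ and $q$ have the same component orthogonal to $k$, and its squared length is $h$. Therefore $T=3p_\parallel q_\parallel+h$. Since $|p_\parallel q_\parallel|+h\le pq$, we have $|\tau|<1$ almost everywhere.

Equations (7) become
$$A=A_0-4\int_q\frac{G}{pq}\,\tau s'^2,\qquad As^2=4\int_q\frac G{pq}\,sc\,s'c' .$$
Both integrals converge absolutely for almost every $p$, because $L|s|\in L^2$. Eliminating $A$ gives the exact identity
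$$A_0\,s^2=4\int_q\frac G{pq}\,ss'\,(cc'+\tau ss'). \tag{14}$$

Almost everywhere on the set $ss'\ne0$,
$$|cc'+\tau ss'|<cc'+|ss'|\le1 .$$
We integrate Eq. (14) over $p$. The left side is positive, so $Gss'$ is not zero almost everywhere, and
$$(|s|,A_0|s|)<(|s|,L|s|).$$
Thus $\lambda>1$. For the ladder equation the same argument applies with $\tau=0$ and $A_0=1$, so that $\lambda=\|L\|$. Combining this with Eq. (13), we have proved the following.

**Theorem 1.** *Let $G\ge0$. If Eqs. (7), or the ladder equation, have a symmetry-breaking solution, then*
$$\boxed{\ \beta_0^2\langle k^2\rangle>\frac{8\pi^3}{27}\ } \tag{15}$$
*or equivalently $\int\alpha^2\,dk^2/k^2>2\pi^2/3$. When this moment is finite, also $\lambda>1$.*

All the bounds of Section 2 lie below $\mathcal P_c$. Hence DCSB is excluded for every propagator covered by Table 1, for the four propagators of Ref. [6] fitted to $\beta_0$, and for the fits of Ref. [5].

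**The converse.** Suppose now that $\alpha$ has bounded variation. Since $\|\alpha\|<\infty$, it vanishes at $0$ and at $\infty$, so its total rise and total fall have a common value $v$. For a single hump, $v=\max\alpha$.

We first bound $A$ for an arbitrary mass function. Write $1/(y'+M'^2)=Z'/y'$ with $0\le Z\le1$. At fixed $p$ and $q$, with $z$ the cosine of the angle between them,
$$\sqrt{1-z^2}\,\frac T{k^2}=-pq\,\frac{d}{dz}\frac{(1-z^2)^{3/2}}{k^2}.$$
For a step $\alpha=\Theta(t-x)$, the angular integral runs from some $z_t$ to $1$, and so it is non-negative. The contribution of the step to $A-1$ therefore lies between $0$ and its value at $Z=1$. By Eq. (10), that value is at most $1/2\pi$.

Superposing steps with the measure $-d\alpha(t)$ gives
$$A[Z](p)=1+\int_0^\infty K(p,q)Z(q)\,dq,\qquad K(p,\cdot)\in L^1,\qquad |A[Z]-1|\le\frac v{2\pi}. \tag{16}$$
By dominated convergence, cutoffs on $k$ and on $q$ both lead to this expression.

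Assume $v<2\pi$ and $\lambda>1$, and put $a_0=1-v/2\pi>0$. We construct a solution in three steps.

*Step 1: compactness.* By Eq. (13), truncating $G$ to a bounded function of bounded support changes $L$ by an arbitrarily small norm. For the truncated $G$, the part of the kernel with $p,q\le R$ is Hilbert–Schmidt, and the remainder has norm $O(R^{-2})$. Hence $L$ is compact. Moreover $L=L_1+L_2$, where $\|L_2\|\le a_0/2$ and the kernel of $L_1$ has bounded support. In particular, $\|L_1f\|\le C$ whenever $0\le f\le1$.

*Step 2: a small source.* Fix a radial function $j>0$ with $\|j\|=1$. For $0\le\epsilon\le1$ define
$$\Phi_\epsilon(f)=\frac{W}{\sqrt{W^2+A[1-f^2]^2}},\qquad W=L\big(f\sqrt{1-f^2}\big)+\epsilon j .$$
Consider the closed convex set of radial $f$ with $0\le f\le1$ and $\|f\|\le2(C+1)/a_0$. Since $\Phi_\epsilon(f)\le W/a_0$, this set is mapped into itself.

Any sequence $(f_n,\epsilon_n)$ has a subsequence along which $W_n$ converges in $L^2$, by compactness of $L$, and $f_n^2$ converges weak-* in $L^\infty$. By Eq. (16), $A[1-f_n^2]$ then converges pointwise. Dominated convergence, along a further subsequence, shows that $\Phi_{\epsilon_n}(f_n)$ converges in $L^2$. The same argument proves joint continuity in $(f,\epsilon)$.

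Schauder's theorem now gives a fixed point $f_\epsilon$ for each $\epsilon>0$, with $0<f_\epsilon<1$. Along a sequence $\epsilon\to0$ these converge, in $L^2$ and almost everywhere, to some $f=\Phi_0(f)$.

*Step 3: the limit is nonzero.* Put $c_\epsilon=\sqrt{1-f_\epsilon^2}$, $A_\epsilon=A[c_\epsilon^2]$ and $w=f_\epsilon c_\epsilon>0$. The fixed-point equation gives $Lw\le A_\epsilon w/c_\epsilon^2$. For $0\le\psi\in L^2$, apply
$$2\varphi\varphi'\le\varphi^2\,\frac{w'}{w}+\varphi'^2\,\frac{w}{w'}$$
to $\varphi=c_\epsilon\psi$. This yields
$$(c_\epsilon\psi,Lc_\epsilon\psi)\le(\psi,A_\epsilon\psi).$$
If $f$ were zero, then $c_\epsilon\to1$ and $A_\epsilon\to A_0$ boundedly. We would get $\lambda\le1$, a contradiction.

Therefore $M=pf/\sqrt{1-f^2}$ is a symmetry-breaking solution. For the ladder equation the proof is the same with $A\equiv1$, and Eq. (16) is not needed.

**Theorem 2.** *Let $G\ge0$, $\mathcal P<\infty$ and $v<2\pi$. Equations (7) have a symmetry-breaking solution if and only if $\lambda>1$. For the ladder equation the criterion is $\|L\|>1$, with no condition on $v$.*

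**Optimality.** The function $\phi=(1+r^2)^{-1}$ satisfies $-\Delta\phi=8\phi^3$. Hence $\|L\|=\rho=1$ for $V=2\phi^2$, that is, for
$$G_*=4\pi^2K_0(k),$$
where $K_0$ is the modified Bessel function. This is the increasing limit of the infrared finite interactions
$$G_n=4\pi^2\int_0^ne^{-k\cosh u}\,du .$$
Each function $k^2e^{-k\cosh u}$ has a single hump, of height $4/(e\cosh u)^2$. So $G_n$ has $v\le4\pi/e^2<1.71$.

By Eqs. (10) and (13), $\lambda$ is continuous in the norm $\|\alpha\|$. For any $\xi>1$ and large $n$, the interaction $\xi G_n$ therefore breaks the symmetry in the ladder equation, and it has $\mathcal P\le\xi^2\mathcal P_c$. A one-loop tail starting at high momentum changes $\mathcal P$, $\lambda$ and $v$ arbitrarily little. A rescaling then sets $\beta_0^2=4$ GeV$^{-2}$. **The constant in Eq. (15) is thus optimal for the ladder equation**, even among infrared finite, asymptotically free interactions with the measured $\beta_0$.

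For Eqs. (7), the bound (11) gives $\lambda(\xi G_*)\ge\xi/[1+\xi/(3\sqrt3)]$. This exceeds $1$ when $\xi>[1-1/(3\sqrt3)]^{-1}=1.238\ldots$. By Theorem 2, the optimal constant for the coupled equations lies between $8\pi^3/27$ and $14.1$.

**An ultraviolet assumption is necessary.** Let $G_0$ be any infrared finite fit to the diffractive data with $\mathcal P<\infty$ and $v<4$. Choose $n$ so that $\bar G=\frac54G_n$ has $\lambda>1$, and set
$$G(x)=G_0(x)+Q^{-2}\bar G(x/Q^2).$$
Both $\beta_0$ and $\sqrt{\sigma_{\pi p}}$ are weighted $L^2$ norms of $G$, so they change only by $O(1/Q)$. Also $v<4+2.14<2\pi$.

Take a trial function $f\ge0$ whose quotient (12) exceeds $1$ for $\bar G$, and use $f(p/Q)$ for $G$. The term $G_0$ can only increase the numerator. Its contribution to $A_0$ is bounded and vanishes as $p\to\infty$, because Eq. (10) is a convolution of two $L^2$ functions of $\ln x$. Hence $\lambda>1$ for large $Q$. This interaction breaks chiral symmetry and fits both data to any desired accuracy.

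**Other vertices.** Write $\Delta_M=(M'-M)/(y'-y)$, and consider mass equations of the form
$$M=\frac43\int_q\frac{G}{y'+M'^2}\,\big[3w_1M'-2w_2\,h\,\Delta_M\big]. \tag{17}$$
A vertex $\Gamma(p,q)\gamma_\mu$ gives $w_1=\Gamma/AA'$ and $w_2=0$. For the Ball–Chiu vertex [16], the scalar SDE is (Eqs. (3.24) and (3.26) of Ref. [9])
$$B=\frac43\int_qG\;\frac{\frac32B'(A+A')+2h\,(B'\Delta_A-A'\Delta_B)}{A'^2y'+B'^2}.$$
Since $B'\Delta_A-A'\Delta_B=-AA'\Delta_M$, this is Eq. (17) with
$$w_1=\tfrac12\left(\frac1A+\frac1{A'}\right),\qquad w_2=\frac1{A'} .$$
The Curtis–Pennington term [16] adds to $w_1$ a quantity with the sign of $\Delta_A$.

If $w_2=0$ and $|w_1|\le\eta$, Eq. (17) gives $|s|\le\eta L|s|$, and so $\eta\rho\ge1$.

To include $w_2$, assume that $w_1,w_2\le\eta$ with $\eta>0$. Assume also that $M\ge0$ is non-increasing and that $f=M/p\in L^2$. Then $M'$ and $-h\Delta_M$ are non-negative. We may therefore replace $w_1$ and $w_2$ by $\eta$ and drop $M'^2$ from the denominator. Multiplying by $M/y$, integrating and symmetrizing gives
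$$\|f\|^2\le\eta\,(f,Lf)+\eta J,\qquad J=-\frac43\int_p\int_q\frac{G\,h}{yy'}\,\Delta_{M^2}. \tag{18}$$

Write $M^2(y)=\int\Theta(t-y)\,d\nu(t)$ with $\nu\ge0$. Then
$$J=\frac83\int d\nu(t)\int_kG\int_p\frac{\Theta(t-y)\,\Theta(y'-t)\,h}{yy'(y'-y)} .$$
At fixed $k$, the map $p\to k-p$ exchanges $y$ and $y'$ and preserves $h$. The region $y,y'<t$ therefore has zero principal value, and $\Theta(y'-t)$ can be omitted. We then use
$$\frac{h}{y'(y'-y)}=\sin^2\theta\left[\frac1{x-2pk\cos\theta}-\frac1{y'}\right].$$
The principal value may be taken in the angular integral, because the truncated Hilbert transforms of $(1-z^2)^{3/2}$ are uniformly bounded. For $\zeta>0$,
$$\frac1\pi\,{\rm PV}\!\int_{-1}^1\frac{(1-z^2)^{3/2}}{\zeta-z}\,dz=\tfrac32\zeta-\zeta^3+\Theta(\zeta-1)(\zeta^2-1)^{3/2}.$$
With $\zeta=k/2p$ and Eq. (9), we find that the Ball–Chiu term acts as a potential:
$$J=(f,Uf),\qquad U(y)=\frac2{3\pi}\int_0^\infty\frac{dx}x\,\alpha(x)\,\omega(x/y), \tag{19}$$
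$$\omega(r)=\begin{cases}\dfrac{r^2}8,&r\le1,\\[2mm] \dfrac{3r}4-\dfrac{r^2}8-\dfrac34+\dfrac1{4r}+\Theta(r-4)\,\dfrac{r^2}8\Big(1-\dfrac4r\Big)^{3/2},&r\ge1.\end{cases}$$

For $r\ge4$, $r\omega$ is a series in $1/r$ with positive coefficients, and it equals $5/4$ at $r=4$. Thus $0<\omega\le5/(4r)$ there. Integrating over $r<1$, $1<r<4$ and $r>4$ in turn,
$$\int\omega^2\frac{dr}r\le\frac1{256}+\Big(\frac{15}{16}\ln4-\frac{579}{512}\Big)+\frac{25}{512}<\frac29 .$$
The Cauchy–Schwarz inequality gives $U\le4\rho/(9\sqrt3)$. Inserting this and Eq. (13) in Eq. (18) completes the proof of our last result.

**Theorem 3.** *Let $G\ge0$, and let $M$ be a symmetry-breaking solution of Eq. (17).*

*(i) If $w_2=0$ and $|w_1|\le\eta$, then $\eta^2\mathcal P\ge8\pi^3/27$.*

*(ii) If $w_1,w_2\le\eta$ with $\eta>0$, and $M\ge0$ is non-increasing with $\int M^2dp^2<\infty$, then*
$$\eta^2\mathcal P\ge\frac{8\pi^3}{27}\Big(1+\frac4{9\sqrt3}\Big)^{-2}>5.81 .$$

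For solutions with $A\ge1$, one may take $\eta=1$ for the bare and Ball–Chiu vertices. The same holds for the Curtis–Pennington vertex if $A$ is also non-increasing. The last two columns of Table 1 then exclude Ball–Chiu and Curtis–Pennington solutions of the type in (ii).

## 4. Conclusions

The conflict observed in Ref. [6] does not come from the choice of propagators. DCSB requires $\beta_0^2\langle k^2\rangle>8\pi^3/27$. At the measured $\beta_0$, the gluons of the Pomeron would need a root mean square transverse momentum above 1.5 GeV. No non-negative propagator achieves this if it fits both diffractive data of Ref. [6] and is perturbative above 3 GeV. The data alone can be reconciled with DCSB, but only through an interaction that exceeds the perturbative one at higher momenta.

These statements concern truncated equations in which the same $G$ enters both processes. They are not statements about full QCD. The constant is exactly optimal for the ladder equation, while for the coupled equations we have located the optimum only within a factor 1.54. Theorem 3 needs a lower bound on $A$ and, in part (ii), a monotone mass function. It does not cover transverse vertex structures that flip chirality.

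The bounds also quantify the remedy of Refs. [9,10], in which the vertex strengthens the gap equation. Consider a non-increasing $G$ with $\beta_0^2=4$ GeV$^{-2}$ that is perturbative above 1 GeV. Section 2 gives $\mathcal P<3.14$. Theorem 3 then requires an enhancement $\eta>1.7$ for a $\gamma_\mu$ vertex, or $\eta>1.35$ with the Ball–Chiu term, relative to the interaction that builds the Pomeron.
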